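\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\entry}[1]{\smallbreak\noindent{\rm #1}\enspace}

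\begin{document}

\title[Wonderful varieties of arbitrary linear groups]{Classification of wonderful varieties of arbitrary linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luna's conjecture, now a theorem, classifies the wonderful varieties of a reductive group by spherical systems. We remove the hypothesis that the group is reductive. The wonderful varieties of all connected complex linear algebraic groups, taken with their boundary and the action of a semisimple Levi factor, correspond bijectively to extended spherical systems, which are defined by four explicit axioms. Neither sphericity nor regularity is assumed; both turn out to hold for a suitable group with the same orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A wonderful variety is a smooth complete variety whose orbits are the strata of a normal crossing divisor, all components of which meet. The definition makes sense for any group. Projective space is wonderful under the affine group, and so is each Hirzebruch surface under a unipotent group. Non-reductive examples also occur inside the classical theory: when a wonderful variety maps to a flag variety, the fibre is wonderful under a parabolic subgroup.

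For reductive groups, Luna showed that wonderful varieties are spherical (\cite{Lu96}) and conjectured that spherical systems classify them (\cite{Lu01}). Bravi and Cupit-Foutou proved this for adjoint groups and systems without simple spherical roots (Theorem~5.1 in \cite{BCF}). The whole conjecture is now known. Uniqueness is due to Losev (\cite{Lo}), existence was completed by Bravi and Pezzini (\cite{BP}), and another approach is proposed in \cite{CF}.

Much less is known for other groups. The case of rank one goes back to Akhiezer (\cite{Ah}). Brion proved that a complete variety which is log homogeneous under a linear group is spherical under a Levi subgroup, and he asked for a classification (Problem~B in \cite{Br2}). Assuming sphericity under a Levi subgroup, Pezzini defined spherical roots for non-reductive groups (\cite{Pe17}) and classified the embeddings of a given homogeneous space (\cite{Pe26}). In that theory the homogeneous space is part of the input.

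Here we classify wonderful varieties with no hypothesis on the connected linear group (Theorem~\ref{main}). The fixed locus of the unipotent radical is a wonderful variety in the classical sense, which we call the \textit{core}. The classifying object is the spherical system of the core, enlarged by some \textit{unipotent roots} and some further colours. The reductive classification is used for the core and is not reproved.

The vector fields that we attach to unipotent roots generalise the Demazure root derivations of toric Cox rings (\cite{Cox}). Their local form is familiar from the work of Arzhantsev, Avdeev and Zhgoon on root subgroups (\cite{AA,AZ}); the difficulty is to bound their poles exactly. Our varieties are defined by a base change of Cox rings of the kind introduced in \cite{Br1}. The idea of applying Koll\'ar's theorems to a logarithmic cotangent bundle is Knop's (\cite{Kn94}), and its link with rigidity appears in \cite{BB}.

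\smallbreak\noindent\textbf{Organisation of the paper.}
Section~2 recalls the reductive theory and introduces the core. Section~3 defines extended spherical systems. The classification is stated in Section~4, with examples, and proved in Section~5. Two cohomological results are proved in the appendix.

\smallbreak\noindent\textbf{Main notation.}
Throughout, $G$ is a connected complex linear algebraic group with unipotent radical $U$. Fix a Levi subgroup of $G$. The simply connected cover $L$ of its derived group is called the \textit{semisimple part} of $G$. In $L$ we fix opposite Borel subgroups $B,B^-$ with $B\cap B^-=T$, and $B^-_u$ is the unipotent radical of $B^-$. The set of simple roots is $S$, and $e_\beta$ is a root vector. For $J\subset S$, the parabolic subgroup $P_J\supset B$ has Levi decomposition $L_JP_J^u$. The invariant scalar product gives length $1$ to the shortest roots of each simple factor. Finally, $T_G$ is the maximal torus of the Levi subgroup containing the image of $T$, and $B_G^-=B^-T_GU$. Lie algebras are denoted by gothic letters.

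\section{Wonderful varieties}

\subsection{Definitions}

\begin{definition}
A smooth complete $G$-variety $X$ is \textit{wonderful} if
\entry{(i)} it has an open orbit, whose complement $\partial X$ consists of smooth prime divisors $Z_\sigma$ $(\sigma\in\Sigma)$ with normal crossings and a common point;
\entry{(ii)} points lying on exactly the same $Z_\sigma$'s are in the same orbit.
\end{definition}

The orbit closures are the \textit{strata} $X_I=\bigcap_{\sigma\notin I}Z_\sigma$, for $I\subset\Sigma$. They are wonderful, of \textit{rank} $|I|$. The only closed orbit is $Y=X_\emptyset$, so $X$ is projective by Sumihiro's theorem. Let $y$ be the unique point fixed by $B_G^-$, and $S^p$ the set of simple roots of its stabiliser in $L$. Let $\bar\sigma$ be the $T$-weight of the normal line to $Z_\sigma$ at $y$.

Put $\Theta_X=T_X(-\log\partial X)$. The action is \textit{log homogeneous} if $\fg$ generates $\Theta_X$. Along $Z_\sigma$ the bundle $\Theta_X$ has a canonical section $\kappa_\sigma$, given by $z\,\partial/\partial z$ for a local equation $z$. As a $T_G$-module, its fibre at $y$ is the direct sum of $T_yY$ and the span of the $\kappa_\sigma$. The component of a vector in the latter is called its \textit{normal part}.

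We often use Horrocks' theorem (\cite{Ho}): the fixed locus of a connected unipotent group on a connected complete scheme is connected.

Every curve in $X$ is rationally equivalent to a sum of irreducible $B_G^-$-stable curves (\cite{Hi}); we call these \textit{stable curves}. If $C$ is stable, then $G\cdot C$ is closed and has at most two orbits. Hence every stable curve lies in a stratum of rank at most one.

\subsection{The reductive case}\label{recalls}

If $G$ is reductive, its radical acts trivially on $X$. We recall what we need about a wonderful $L$-variety $X$, identifying $\gamma\in\Sigma$ with the spherical root $\bar\gamma$. General references are \cite{Lu97,Lu01,Br1,Ti}.

\entry{(W1)} Wonderful $L$-varieties are classified by spherical systems $(S^p,\Sigma,\mathbf A)$, and every isomorphism of systems comes from an isomorphism of varieties (\cite{Lu01,Lo,BP}). Spherical roots are non-negative combinations of $S$, are orthogonal to $S^p$, and have pairwise non-positive scalar products. They appear in \textit{the list}, by which we mean Table~1 of \cite{W}. We use the labels of Section~3.3 of \cite{BCF}, also for the halves of $aa(1,1)$, $d(n)$ and $b^{**}(3)$. The only point fixed by $B_u^-$ is $y$.

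Let $\Delta$ be the set of colours and $c\colon\Z\Delta\times\Z\Sigma\to\Z$ the usual pairing. A root $\alpha\in S\cap\Sigma$ moves two colours $D^\pm$, with $c(D^++D^-,\cdot)=\alpha^\vee$; these are of \textit{type $a$} and form the set $\mathbf A$. If $2\alpha\in\Sigma$, then $\alpha$ moves one colour, with functional $\alpha^\vee/2$ (\textit{type $2a$}). Any other $\alpha\notin S^p$ moves one colour, with functional $\alpha^\vee$ (\textit{type $b$}). For $D\in\mathbf A$ we have $c(D,\gamma)\le1$, with equality exactly when $\gamma$ is a simple root moving $D$.

\entry{(W2)} We have $\mathrm{Pic}\,X=\Z\Delta$ and $Z_\gamma\sim\sum c(D,\gamma)D$. The nef classes form $\N\Delta$; they are globally generated, and their sections on any stratum extend to $X$. Let $f_D$ and $t_\gamma$ be the canonical sections of $D$ and $Z_\gamma$. The weight $\omega_D$ of $f_D$ is the sum of the fundamental weights of the roots moving $D$, doubled in type $2a$. For $F\in\N\Delta$, let $f_F$ be the corresponding monomial, $\omega_F$ its weight and $V_F$ the simple module it generates. The Cox ring is
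$$\bigoplus_{\sigma\in\N\Sigma,\ F\in\N\Delta}t^\sigma V_F,$$
and the sections vanishing on $X_I$ form the ideal $(t_\gamma:\gamma\notin I)$. We put $z^\sigma=t^\sigma\prod f_D^{-c(D,\sigma)}$, a rational function of weight $-\sigma$.

\entry{(W3)} Let $(C_D)$ be the basis of curve classes dual to $\Delta$. If $D$ is of type $b$ and moved by $\alpha$, then $C_D$ is the class of the Schubert line of $\alpha$ in $Y$. The stratum $X_\gamma$ contains stable curves outside $Y$ only if $\gamma$ is $\alpha$ or $2\alpha$, with $\alpha\in S$. In the first case it is induced from $\PP^1\times\PP^1$ with its diagonal, and the curves are the two rulings through $y$, of classes $C_{D^\pm}$. In the second it is induced from $\PP^2$ with a conic, and the curve is the tangent line at $y$.

\entry{(W4)} Every connected algebraic group of automorphisms of $X$ containing the image of $L$ is semisimple (Section~2.4 in \cite{Br1}).

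\entry{(W5)} Let $\hat X\to X$ be the Cox torsor, under the torus $\bS$ with character group $\Z\Delta$. Let $E\in\N\Delta$ and $J=S\cap\omega_E^\perp$. By the local structure theorem, the open set $f_E\ne0$ of $\hat X$ is $P_J^u\times W$, with $W$ a spherical $L_J\times\bS$-variety. The spherical roots of $W$ are the $\gamma\in\Sigma$ supported in $J$ (\cite{Lu97,Kn14}). The description of equivariant automorphisms in \cite{Kn96} then gives two facts. First, every $P_J$-invariant rational vector field on $X$ kills $z^\gamma$ for these $\gamma$. Secondly, let $v$ be an additive form on the group of Laurent monomials in the $f_D$ and $t_\gamma$, vanishing on these $z^\gamma$. Then a unique $L_J\times\bS$-invariant vector field on $W$ multiplies each monomial $m$ by $v(m)$.

\subsection{Rank one}

We return to an arbitrary $G$. The next statement is essentially in \cite{Ah}; we prove it in the form needed here.

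\begin{proposition}\label{rankone}
Suppose $\Sigma=\{\tau\}$ and $U$ acts non-trivially. Then $X$ is an equivariant $\PP^n$-bundle over a flag variety $L/Q^-$, with $n\ge1$, and $Y$ meets each fibre in a hyperplane. The $L$-variety $X\setminus Y$ is an irreducible globally generated homogeneous vector bundle $\cV$, and $U$ acts through the full group of translations by $H^0(\cV)$.

If $n=1$, then $-\bar\tau$ is dominant. If $n\ge2$, then $Q^-$ has simple roots $S^p\cup\{\alpha\}$, and the component of $\alpha$ in this set is of type $\mathsf A$ or $\mathsf C$, with $\alpha$ as first vertex. Moreover $\langle\alpha^\vee,\bar\tau\rangle=1$, and $\theta-\bar\tau$ is dominant for the highest root $\theta$ of that component.
\end{proposition}

\begin{proof}
Assume the action faithful and write $X\setminus Y=G/H$. Let $V$ be the centre of $U$. The fibres of $G/H\to G/HV$ are affine spaces $\mathbb A^n$, with $n\ge1$. Since $X$ has no orbit of codimension two or more, this map extends to a morphism from $X$ to an equivariant completion of $G/HV$. The closure of a fibre meets $Y$. So $Y$ maps onto $G/HV$, which is therefore a flag variety.

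The group $HV$ acts on $\mathbb A^n$ by affine maps. It has two orbits in the corresponding fibre of $X$, the closed one being a divisor. Hence the birational map from this fibre to $\PP^n$ is a morphism, is finite, and is an isomorphism. As $U$ acts trivially on $Y$, it acts by translations. Thus $X\setminus Y$ is a torsor under an irreducible homogeneous bundle $\cV$ generated by $V$. By Bott's theorem $H^1(\cV)=0$ and $H^0(\cV)$ is simple. This proves the first part.

A semisimple group transitive on $\PP^{n-1}$ acts through $SL(n)$ or $Sp(n)$. The fibre of $\cV$ has lowest weight $-\bar\tau$, and its highest weight is dominant. The second part follows.
\end{proof}

In all cases $\langle\alpha'^\vee,\bar\tau\rangle\le0$ for the simple roots $\alpha'$ other than $\alpha$. The group $L$ is not transitive on $X\setminus Y$. Every $L$-orbit contains a point fixed by $B^-_u$, so the fibration is determined by the action of $L$.

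\subsection{The core}

Let $\Sigma_0$ be the set of $\sigma$ such that $U$ acts trivially on $X_\sigma$. Put $\Sigma_u=\Sigma\setminus\Sigma_0$ and call $X_0=X_{\Sigma_0}$ the \textit{core} of $X$.

\begin{proposition}\label{core}
The group $U$ acts trivially on $X_0$. Hence $X_0$ is a wonderful $L$-variety.
\end{proposition}

\begin{proof}
Passing to a minimal counterexample, assume that $X=X_0$ has rank at least two and that $U$ acts trivially on $\partial X$ but not on $X$.

Suppose the weights $\bar\gamma$ are linearly independent. Then $\fl$ generates $\Theta_X$ near $y$, so that a neighbourhood of $y$ is covered by $\partial X$ and an open $L$-orbit. If $B^-_u$ fixed a point of this orbit, it would fix a point of every $L$-orbit, which is false in $X_\gamma$. So $y$ is an isolated fixed point of $B^-_u$, and by Horrocks' theorem the only one. Therefore $Y$ is the only closed $L$-orbit, $\fl$ generates $\Theta_X$ everywhere, and $X$ is wonderful under $L$. This contradicts (W4).

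If the rank is at least three, (W1) applies to the strata of rank two. The $\bar\gamma$ then lie in an open half-space and have non-positive scalar products, so they are independent. It remains to exclude rank two with proportional weights; let $\bar\gamma$ be the shorter one.

A non-zero vector field coming from $\fu$ vanishes along $\partial X$ as a section of $\Theta_X$. Its leading term along $Y$ gives a non-zero section of $\Theta_X|_Y$ twisted by the weight $-r\bar\gamma$, for some $r\ge2$. Hence $\nu-r\bar\gamma$ is dominant for some $\nu$ which is a root or zero, and $(\nu,\bar\gamma)\ge2(\bar\gamma,\bar\gamma)$. No element of the list satisfies this inequality.
\end{proof}

For $\tau\in\Sigma_u$, let $n_\tau$ be the fibre dimension of $X_\tau$, and let $C_\tau$ be a line in the fibre through $y$. Put
$$\cE=\Theta_X|_{X_0},\qquad M_\tau=\cO(-Z_\tau)|_{X_0},\qquad v_\tau=\sum_{\sigma\in\Sigma}(Z_\sigma\cdot C_\tau)\,\kappa_\sigma .$$
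The vector field of $u\in\fu$ vanishes along $X_0$ as a section of $\Theta_X$. Its first order term is a family of sections $\xi_{u,\tau}\in H^0(X_0,\cE\otimes M_\tau)$.

Choose homogeneous coordinates $x_0,\dots,x_n$ on the fibre of $X_\tau$ through $y$ which are $T_G$-eigenvectors, with $x_0$ the equation of $Y$ and $x_1(y)\neq0$. On this fibre and on all its line bundles, $u$ acts by $x_0\sum_{i\ge1} u_i\,\partial/\partial x_i$. Since $\cO(Z_\sigma)$ has degree $Z_\sigma\cdot C_\tau$ there, we obtain:
\begin{equation}\label{normal}
\text{the normal part of $\xi_{u,\tau}(y)$ is $\varphi_\tau(u)\,v_\tau$.}
\end{equation}
Here $\varphi_\tau(u)=-u_1$. This is a non-zero linear form on $\fu$, with the same $T_G$-weight as the normal line to $Z_\tau$.

\section{Extended spherical systems}

\subsection{The axioms}

\begin{definition}\label{system}
An \textit{extended spherical system} $\cS$ for $L$ consists of a spherical system $(S^p,\Sigma_0,\mathbf A)$ with set of colours $\Delta_0$, two finite sets $\Sigma_u$ and $\Delta_u$, and an extension of the pairing to
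$$c\colon\Z\Delta\times\Z\Sigma\to\Z,\qquad \Delta=\Delta_0\sqcup\Delta_u,\quad\Sigma=\Sigma_0\sqcup\Sigma_u .$$
Here $\Z\Sigma$ is free on $\Sigma$. For $\tau\in\Sigma_u$ put $\bar\tau=\sum_{D\in\Delta_0}c(D,\tau)\,\omega_D$. The following properties are required.

\entry{(E1)} For each $\tau\in\Sigma_u$ there is exactly one $D_\tau\in\Delta$ with $c(D_\tau,\tau)>0$, and $c(D_\tau,\tau)=1$. Each $D\in\Delta_u$ is some $D_\tau$ and is non-positive on $\Sigma_0$.

\entry{(E2)} If $D_\tau\in\mathbf A\cup\Delta_u$, then $-\bar\tau$ is dominant, and $(\bar\tau,\gamma)\ne0$ for every $\gamma\in\Sigma_0$ with $c(D_\tau,\gamma)<0$.

\entry{(E3)} Otherwise $D_\tau$ is of type $b$ and is moved by only one simple root $\alpha$. The component of $\alpha$ in $S^p\cup\{\alpha\}$ is of type $\mathsf A_k$ $(k\ge1)$ or $\mathsf C_k$ $(k\ge2)$, with $\alpha$ as first vertex, and $\theta-\bar\tau$ is dominant for its highest root $\theta$.

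\entry{(E4)} For each non-zero $\sigma\in\N\Sigma$ there is $D\in\Delta$ with $c(D,\sigma)>0$.
\end{definition}

The elements of $\Sigma_u$ are the \textit{unipotent roots}. Systems which differ by a relabelling of $\mathbf A$, $\Sigma_u$ and $\Delta_u$ are identified.

\subsection{The system of a wonderful variety}

Let $X$ be a wonderful $G$-variety. Take the spherical system of its core and the set $\Sigma_u$ defined above. Each $D\in\Delta_0$ has a curve class $C_D$, which we push forward to $X$. Let $\Delta_u$ be the set of numerical classes of the $C_\tau$ with $n_\tau=1$, leaving out those equal to some $C_D$ with $D\in\mathbf A$. For $D\in\Delta_u$, write $C_D$ for the class itself. Finally set
$$c(D,\sigma)=Z_\sigma\cdot C_D\qquad(D\in\Delta,\ \sigma\in\Sigma).$$
These data are denoted by $\cS_X$. The two meanings of $\bar\tau$ agree. By the remarks after Proposition~\ref{rankone}, $\cS_X$ depends only on the $L$-variety $X$ and on $\partial X$.

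\section{Classification of wonderful varieties}

Call $(X,\partial X)$, with its $L$-action, a \textit{wonderful pair} if $X$ is wonderful with boundary $\partial X$ under some connected linear algebraic group with semisimple part $L$.

\begin{theorem}\label{main}
Let $L$ be semisimple and simply connected, possibly trivial. The map $X\mapsto\cS_X$ is a bijection from the wonderful pairs, up to $L$-isomorphism, onto the extended spherical systems for $L$.

The variety $X(\cS)$ corresponding to $\cS$ is wonderful and log homogeneous under a group with Levi subgroup $L\times(\C^*)^{\Sigma_u}$. It is spherical under this Levi subgroup, and $H^1(X(\cS),\Theta_{X(\cS)})=0$.
\end{theorem}

The systems with $\Sigma_u=\emptyset$ give back Luna's classification. The second assertion extends \cite{Lu96}. The torus is needed there, as $\mathbb G_a$ acting on $\PP^1$ shows.

For a fixed $G$ the actions themselves can have moduli: those of $\mathbb G_a^2$ on $\PP^1$ form a projective line. They are recovered from the pair as follows. Let $K(\cS)$ be the identity component of the group of automorphisms of $X(\cS)$ which preserve the boundary and fix the core pointwise. It is solvable, as it acts by scalars on each $M_\tau$ and the kernel of this action is unipotent. By Proposition~\ref{core}, in any wonderful action with system $\cS$ the radical acts through $K(\cS)$.

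\begin{corollary}\label{groups}
Let $G$ act on $X(\cS)$, with $L$ acting as given and the radical acting through $K(\cS)$. The action is wonderful and log homogeneous, with the given boundary, if and only if the $T_G$-weights of the normal space to $Y$ at $y$ are linearly independent and $U$ acts non-trivially on each $X_\tau$, $\tau\in\Sigma_u$.
\end{corollary}

\subsection{Examples}
We write $\sigma\sim\sum c(D,\sigma)D$.

\entry{(1)} Let $L$ be trivial, that is, let $G$ be solvable. The axioms say that the colours can be ordered so that each $\tau$ is $D_\tau$ minus a non-negative combination of earlier colours. Thus every wonderful variety of a solvable group is toric, and is an iterated projective bundle.

\entry{(2)} Take $L=SL(n)$, core $\PP^{n-1}$ with colour $D$, and $\tau\sim D$. This is $\PP^n$ under the affine group.

\entry{(3)} Take $L=Spin(n)$, $n\geq3$, and core $\PP^{n-1}$ with a quadric, with spherical root $\gamma$ and colour $D$. Let $\Delta_u=\{D'\}$, $\gamma\sim2D-D'$ and $\tau\sim D'-D$. This is $\PP^n$ blown up along the quadric at infinity, under the group of similarities.

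\entry{(4)} Take $L=SL(2)$, core $\PP^1\times\PP^1$, and $\tau\sim D^+-mD^-$ with $m\ge1$. For $m=1$ this is the blow-up of $\PP^3$ along a line, a completion of $PSL(2)$ under $SL(2)\times B$.

\section{Proofs}

\subsection{Verification of the axioms}

Let $X$ be wonderful and $H=-K_X-\partial X$. Call \textit{rulings} the curves $C_\tau$ with $n_\tau=1$ and the rulings of (W3). A ruling of $X_\sigma$ has trivial normal bundle in $X_\sigma$ and degree $1$ on $Z_\sigma$. The stable curves outside $Y$ are the rulings and the tangent lines of (W3). By adjunction they all have $H$-degree $1$, and $H|_Y=-K_Y$. Hence $H$ is ample.

\begin{lemma}\label{rulings}
Let $\sigma\ne\sigma'$ be not both in $\Sigma_0$, and let $C$ be a ruling of $X_\sigma$ with $Z_{\sigma'}\cdot C>0$. Then $C$ is numerically equivalent to a ruling of $X_{\sigma'}$.
\end{lemma}

\begin{proof}
We may assume $\Sigma=\{\sigma,\sigma'\}$. Put $m=Z_{\sigma'}\cdot C$. The normal bundle of $C$ is $\cO(m)$ plus a trivial bundle, so the deformations of $C$ through $y$ form a family of dimension $m$. It is unsplit, since $H\cdot C=1$. By bend and break, it sweeps out a subvariety $W$ of dimension $m+1$, in which all curves are numerically proportional to $C$ (II.4 and IV.2 in \cite{Ko}). Note that $W$ is $B^-_G$-stable.

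Suppose $W$ contains the Schubert line of some $\alpha$. Then $\langle\alpha^\vee,\bar\sigma\rangle>0$, which forces $\sigma=\alpha$. So $\sigma'\in\Sigma_u$ and $\langle\alpha^\vee,\bar\sigma'\rangle=2m$, contrary to Proposition~\ref{rankone}. Therefore $W\cap Y$ is finite, and $m=1$.

Now $W\cap X_{\sigma'}$ has positive dimension, so it contains a stable curve $C'\not\subset Y$. As $H\cdot C'=1$, we have $C'\equiv C$. Since $m=1$, the curve $C'$ is not a tangent line.
\end{proof}

\begin{proposition}
The data $\cS_X$ satisfy (E1)--(E4).
\end{proposition}

\begin{proof}
By the lemma, the elements of $\Delta_u$ are non-positive on $\Sigma_0$.

Let $n_\tau\ge2$, with $\alpha$ as in Proposition~\ref{rankone}. Since $X_\tau$ has no ruling, no element of $\mathbf A\cup\Delta_u$ is positive on $\tau$. But $\langle\alpha^\vee,\bar\tau\rangle=1$, and the other simple coroots are non-positive on $\bar\tau$. So $\alpha$ moves a colour of type $b$, no other root moves it, and it is the only colour positive on $\tau$. This gives (E1) and (E3) for $\tau$.

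Let $n_\tau=1$. As $-\bar\tau$ is dominant, only elements of $\mathbf A\cup\Delta_u$ can be positive on $\tau$. By the lemma they are those with $C_D\equiv C_\tau$, and there is at least one. If there were two, they would lie in $\mathbf A$ and have the same functional. They would then be the two colours of one root $\alpha$, and $\langle\alpha^\vee,\bar\tau\rangle=2$, which is absurd. This proves (E1). In both cases $C_\tau\equiv C_{D_\tau}$, so that
\begin{equation}\label{vtau}
v_\tau=\sum_{\sigma\in\Sigma}c(D_\tau,\sigma)\,\kappa_\sigma .
\end{equation}

For (E2), suppose $n_\tau=1$, $c(D_\tau,\gamma)<0$ and $(\bar\tau,\gamma)=0$. Then $\bar\tau$ is orthogonal to $J=S^p\cup\supp\gamma$. Express $M_\tau|_{X_\gamma}$ in terms of the colours of $X_\gamma$. Those moved by $J$ have coefficient zero; if $\gamma$ is simple, this is because $c(D^+,\tau)$ and $c(D^-,\tau)$ are non-positive with sum zero. So the canonical rational section $f$ of $M_\tau|_{X_\gamma}$ is a $P_J$-eigenvector of weight $-\bar\tau$.

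By Proposition~\ref{rankone} there is a $B$-eigenvector $u\in\fu$ of this weight with $\varphi_\tau(u)\ne0$. It is a $P_J$-eigenvector. Then $\xi_{u,\tau}/f$ induces a $P_J$-invariant rational vector field on $X_\gamma$. By \eqref{normal} and \eqref{vtau} it does not kill $z^\gamma$. This contradicts (W5).

Finally, every stable curve is a non-negative combination of the $C_D$, and a non-zero effective divisor is positive on some stable curve. This is (E4).
\end{proof}

\subsection{Root vectors}\label{rootsection}

Fix an extended spherical system $\cS$. Let $X_0$ be the wonderful $L$-variety with system $(S^p,\Sigma_0,\mathbf A)$. We use for it the notation of Section~\ref{recalls}, and call its Cox ring $R_0$.

Put $M_\tau=-\sum_{D\in\Delta_0}c(D,\tau)D$. Let $N$ be the total space of $\bigoplus_\tau M_\tau^{-1}$, with fibre coordinates $t_\tau$ scaled by the torus $\TT=(\C^*)^{\Sigma_u}$. With the boundary divisors $t_\sigma=0$, $\sigma\in\Sigma$, the variety $N$ is log homogeneous and spherical under $L\times\TT$.

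Let $\cA$ be the bundle on $X_0$ of $\bS$-invariant logarithmic vector fields on $\hat X_0$. It is globally generated, and
$$\cE:=\Theta_N|_{X_0}=(\cA\oplus\cO^{\Sigma_u})/\mathrm{Lie}\,\bS .$$
A section $\xi$ of $\cE\otimes M_\tau$ defines a logarithmic vector field $t_\tau\xi$ on $N$. When $\cS=\cS_X$, the variety $N$ is the normal bundle of the core and this notation agrees with the previous one.

Put $I_\tau=\{\gamma\in\Sigma_0:c(D_\tau,\gamma)=0\}$. Formula \eqref{vtau} defines a section $v_\tau$ of $\cE$ along $X_{I_\tau}$.

We shall use the vanishing
\begin{equation}\label{vanishing}
H^1(X_0,M_\tau)=0 .
\end{equation}
To see it, let $H=-K_{X_0}-\partial X_0$. All its coefficients are positive, and those of type $b$ are at least $2$ by (W3). So $H+M_\tau$ is ample unless $D_\tau\in\mathbf A$. In that case $H+M_\tau+\epsilon Z_\alpha$ is ample, for $\alpha$ moving $D_\tau$ and small $\epsilon>0$. Apply Theorem~\ref{AF}(ii) to the identity map.

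\begin{proposition}\label{roots}
For each $\tau\in\Sigma_u$ there is an $L$-submodule $\mathfrak v_\tau$ of $H^0(X_0,\cE\otimes M_\tau)$ whose normal parts at $y$ form the line $\C v_\tau$. If $D_\tau\in\Delta_u$, its elements are multiples of $v_\tau$ along $X_{I_\tau}$.
\end{proposition}

\begin{proof}
Write $D=D_\tau$. We speak of cases (u), (a), (b) according as $D$ lies in $\Delta_u$, lies in $\mathbf A$, or is of type $b$. Write $M_\tau=E$ in case (u) and $M_\tau=E-D$ otherwise. Then $E\in\N\Delta_0$ does not involve $D$. Put $\lambda=\omega_E$.

In case (b), let $\alpha$ and $\theta$ be as in (E3), and call $S'$ the component occurring there. In the other cases put $\theta=0$. The weight $\theta-\bar\tau$ is always dominant.

\smallbreak\noindent\textit{Step 1: a section $\eta$ of $\cA\otimes E$.}
Consider first cases (u) and (a), and put $I=I_\tau$. Define an additive form $v$ on monomials as follows. In case (u), let $v(t_\gamma)=-c(D,\gamma)$, and let $v$ vanish on the sections of colours. In case (a), let $v$ be the exponent of $f_D$. In both, $v(z^\gamma)=-c(D,\gamma)$.

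Along $X_I$ the form $v$ is realised by an $L$-invariant section of $\cA$, also denoted by $v$. It is $-\sum_\gamma c(D,\gamma)\kappa_\gamma$, to which one adds in case (a) the element of $\mathrm{Lie}\,\bS$ dual to $D$.

If $c(D,\gamma)\ne0$, then $\supp\gamma$ is not orthogonal to $\lambda$. For $c(D,\gamma)<0$ this follows from (E2). For $c(D,\gamma)>0$, the root $\gamma$ moves $D$, and $\lambda=\omega_D-\bar\tau$ is positive on it. So (W5) gives a logarithmic vector field over the open set $f_E\ne0$. It restricts to $v$ along $X_I$, because both are invariant and have the same logarithmic derivatives on monomials. By Proposition~\ref{lifting}, $f_Ev$ extends from $X_I$ to a section $\eta$ of $\cA\otimes E$ on $X_0$.

In case (b), the colours other than $D$ define a fibration $Y\to L/Q^-$ with fibre $\PP^{n-1}$. Let $x_1=f_D,x_2,\dots,x_n$ be a weight basis, in decreasing order, of the $L_{S'}$-module generated by $f_D$. Consider the subbundle of $\cA|_Y$ which kills the $V_{D'}$, $D'\ne D$, and the forms $dt_\gamma/t_\gamma$. Along the fibre through $y$ it is spanned by the $\partial/\partial x_i$. Its twist by $M_\tau$ is thus the pull-back of the irreducible homogeneous bundle of highest weight $\theta-\bar\tau$, which is globally generated. Let $\xi_Y$ be its highest section. The normal parts at $y$ of the module generated by $\xi_Y$ are the multiples of the image of $x_1\partial/\partial x_1$ in $\cE$, which is $-v_\tau$.

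Since $\theta-\bar\tau$ is dominant, $\lambda$ is positive on all simple roots adjacent to $S'$. So $S'$ is a component of $S\cap\lambda^\perp$. Let $e_\theta$ act on the factor $W$ in (W5), and multiply by $f_E$. We get a $B$-eigensection of $\cA\otimes E$ over $f_E\ne0$, of weight $\lambda+\theta$. On $Y$ it is a non-zero multiple of $f_D\xi_Y$, as such a section is determined by its value at $y$. By Proposition~\ref{lifting}, $f_D\xi_Y$ extends to a section $\eta$ on $X_0$.

In all cases we may take $\eta$ to be a $B$-eigenvector of weight $\lambda+\theta$. In case (u), the module generated by $-\eta+f_E\sum_{\tau'\in\Sigma_u}c(D,\tau')\kappa_{\tau'}$ has the required properties. In the other cases it suffices to modify $\eta$, without changing $\eta|_Y$, so that it vanishes on $D$; then $\eta/f_D$ generates $\mathfrak v_\tau$.

\smallbreak\noindent\textit{Step 2: the restriction of $\eta$ to $D$.}
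Apply (W5) to the sum of the colours of $X_0$ other than $D$. This gives an open set $Q^u\times W$, with $Q=P_{S^p}$ in case (a) and $Q=P_{S^p\cup\{\alpha\}}$ in case (b). By (W2), coordinates on $W$ are given by the $t_\gamma$, the invertible $f_{D'}$ $(D'\ne D)$ and $x_1,\dots,x_n$. Here $n=1$ and $x_1=f_D$ in case (a). Along $W$, the bundle $\cA$ is the sum of $\fq^u$ and the logarithmic tangent bundle of $W$.

In case (a), comparing weights gives, along $W$,
$$\eta=f_E\Big(x_1\frac{\partial}{\partial x_1}+\sum_\sigma a_\sigma z^\sigma e_\sigma\Big).$$
The sum runs over roots $\sigma\in\N\Sigma_0$. By $B$-invariance, each $e_\sigma$ which occurs commutes with the $e_{\alpha''}$, $\alpha''\in S^p$. Moreover $\sigma\notin\N I$, because $\eta=f_Ev$ on $X_I$. On $D$, only the terms with $c(D,\sigma)=0$ survive. Such a $\sigma$ involves a simple root moving $D$, and also some $\gamma$ with $c(D,\gamma)<0$. In particular its support has at least two elements outside $S^p$.

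In case (b), consider the points of $W$ where $x_i=0$ for all $i\ne2$. Their $B$-translates are dense in $D$. Under $\theta^\vee$, the section $\eta$ has weight $2$, the function $x_2$ has weight at most $0$, and the $t_\gamma$ and $f_{D'}$ have weight $0$. The coordinate vector fields of $W$ have weight at most $1$. So at these points $\eta$ is a combination of terms
\begin{equation}\label{terms}
f_E\,(x_2/x_1)^k z^\sigma e_\beta,\qquad \beta=\theta+k\alpha+\sigma,\quad \langle\theta^\vee,\beta\rangle\ge2,
\end{equation}
with $e_\beta\in\fq^u$, $\sigma\in\N\Sigma_0$ and $k=-\langle\alpha^\vee,\sigma\rangle\ge0$; the last equality says that $x_1$ cancels. As $\beta\ne\theta$, the root $\beta$ is long and $\theta$ is short. Hence $\sigma=s_\alpha(\beta-\theta)$ is a short root.

In both cases, $\eta|_D$ is therefore the image of a rational $B$-eigensection $\psi$ of $\fq^u\otimes\cO_D(E)$.

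\smallbreak\noindent\textit{Step 3: $\psi$ is regular.}
Being a divisor in a smooth variety, $D$ is Cohen--Macaulay. So it is enough to prove regularity along each $B$-orbit $\Omega\subset D$ of codimension two in $X_0$. Since $\eta$ is regular, we have the following criterion: $\psi$ is regular along $\Omega$ if, up to a regular $\fl$-valued section, it takes values in a subspace of $\fl$ which injects into the fibres of $\cA$ along $\Omega$.

Let $X^\circ$ be the complement of the colours; it is the union of the open $B$-orbits of all $L$-orbits. At its points $\fp^u_{S^p}$ injects into $\cA$. Hence, for $J\supset S^p$, the space $\fp_J^u$ injects over $P_JX^\circ$. Colours not moved by $J$ miss this open set.

The orbit $\Omega$ is raised to $X^\circ$ by at most two minimal parabolic subgroups, and one of them must move $D$. So $\Omega\subset P_JX^\circ$, where $J=S^p\cup\{\alpha,\alpha'\}$ and $\alpha$ moves $D$. If no root occurring in $\psi$ is supported in $J$, the criterion applies to $\fp_J^u$. Assume from now on that some such root is supported in $J$.

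\smallbreak\noindent\textbf{Case (b).}
Take a term \eqref{terms} with $\beta$ supported in $J$. Then $\alpha'$ is adjacent to $S'$, so $\langle\alpha'^\vee,\lambda\rangle\ge1$. Let $J'$ be the component of $J$ containing $S'$.

We claim that $\alpha'$ moves a colour $D'$ of type $b$. Otherwise $\alpha'$ or $2\alpha'$ lies in $\Sigma_0$. Then $\alpha'$ is orthogonal to $S^p$, so $J'=S'\cup\{\alpha'\}$, and $\alpha'$ is long because $S'$ consists of short roots. As $\sigma$ is short, it involves a spherical root $\gamma$ not proportional to $\alpha'$. By the list, no element of $\Sigma_0$ is supported in $S'$, so $\alpha'\in\supp\gamma$. Again by the list, a spherical root is positive on every long simple root of its support outside $S^p$. So $(\alpha',\gamma)>0$, contrary to (W1).

Since $\sigma$ is short, $c(D',\sigma)\le1\le-c(D',\tau)$. Thus $\sigma+\tau$ is non-positive on all colours other than $D$. By (E4), $c(D,\sigma+\tau)=1-k$ is positive, so $k=0$. Then $\sigma$ is orthogonal to $J\setminus\{\alpha'\}$ and $\langle\alpha'^\vee,\sigma\rangle=1$, while $\langle\alpha'^\vee,\theta\rangle=-1$. So the long root $\beta=\theta+\sigma$ is dominant for $J'$: it is the highest root of $J'$. Modulo $\fp_J^u$, the section $\psi$ is therefore a constant multiple of $f_Ez^\sigma e_\beta$. This is regular on $P_JX^\circ$, and the criterion applies.

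\smallbreak\noindent\textbf{Case (a).}
By Step 2, $J\setminus S^p$ has two elements. So we may assume that $\Omega$ is raised by a root $\alpha_1\notin S^p$ to a colour $D_1$, moved by a root $\alpha_2$.

Suppose $D_1$ is of type $a$ or $2a$. The stabiliser in $P_{\alpha_2}$ of its general point has reductive image in $PGL(2)$, of dimension one. Hence $\fp_{S^p}^u$ injects into $\cA$ at this point, and $\fp^u_{S^p\cup\{\alpha_1\}}$ injects along $\Omega$. The latter space contains the values of $\psi$, and we are done.

Suppose $D_1$ is of type $b$, so that $\alpha=\alpha_1$ and $\alpha'=\alpha_2$. Let $\sigma$ occur in $\psi$ and be supported in $J$. The spherical roots supported in $J$ are independent and orthogonal to $S^p$, so there are just two: $\alpha$, and some $\gamma$ with $c(D,\gamma)<0$. Thus $\sigma$ is the only root of $\N\Sigma_0$ supported in $J$ with $c(D,\sigma)=0$. Also, $\alpha$ is adjacent to $\alpha'$. For $\delta\in\{\alpha,\alpha'\}$, let $p(\delta)$ be the largest $p$ such that $\sigma-p\delta$ is a root. We claim that
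\begin{equation}\label{strings}
p(\delta)\le\langle\delta^\vee,\lambda\rangle .
\end{equation}

If $\alpha\notin\supp\gamma$, then $\alpha'$ is the only element of $\supp\gamma$ outside $S^p$. By (E2) the right-hand side is at least $1$ for both values of $\delta$. Attaching $\alpha$ to $\supp\gamma$ at $\alpha'$ must give a Dynkin diagram, which leaves three possibilities in the list:
\entry{-} $\gamma$ of type $d(m)$, inside $\mathsf D_{m+1}$;
\entry{-} $\gamma$ of type $b(m)$ or $b'(m)$, inside $\mathsf B_{m+1}$;
\entry{-} $\gamma$ of type $b^{**}(3)$, inside $\mathsf F_4$.
\smallbreak\noindent
In the first two, $\alpha$ and $\alpha'$ are long. In the third, $\sigma$ has coefficients $1231$ or $1232$, so it is short. Hence $p(\delta)\le1$ in all three.

If $\alpha\in\supp\gamma$, then $\langle\alpha^\vee,\gamma\rangle<0$ by (W1). By the list, $\gamma=\alpha+\alpha'$ is of type $g^*(2)$, with $\alpha$ short. Then $c(D,\gamma)=-1$ and $\sigma=2\alpha+\alpha'$, so $p(\alpha)=2$ and $p(\alpha')=0$. Axiom (E4) for $\gamma+\tau$ gives $\langle\alpha'^\vee,\bar\tau\rangle=0$. Then (E2) gives $\langle\alpha^\vee,\bar\tau\rangle<0$, that is $\langle\alpha^\vee,\lambda\rangle\ge2$. This proves \eqref{strings}.

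It follows that $\langle\delta^\vee,\lambda-\sigma\rangle\ge0$ for both $\delta$. Since $c(D,\sigma)=0$, the section $g=f_Ez^\sigma$ is regular on $P_JX^\circ$. It generates a simple $L_J$-module $V$ of highest weight $\lambda-\sigma$. By \eqref{strings} and Step 2,
$$(\mathrm{ad}\,e_\delta)^{\langle\delta^\vee,\lambda-\sigma\rangle+1}e_\sigma=0\qquad\text{for all }\delta\in J .$$
By \cite{PRV}, this is the condition for $\fl_J\otimes V$ to contain a highest weight vector $\psi'=e_\sigma\otimes g+\cdots$. Modulo $\fp_J^u$, it is a $B$-eigensection. Along $W$ it is a combination of terms $f_Ez^\beta e_\beta$, and only $\beta=\sigma$ survives on $D$. So $\psi-a_\sigma\psi'|_D$ takes values in $\fp_J^u$, and the criterion applies.

\smallbreak\noindent\textit{Step 4: correction of $\eta$.}
By \eqref{vanishing}, the restriction $\fl\otimes H^0(X_0,E)\to\fl\otimes H^0(D,E)$ is onto, with kernel $\fl\otimes f_DH^0(X_0,M_\tau)$. The weight $\lambda+\theta-\omega_D=\theta-\bar\tau$ is dominant, so $\mathrm{Ext}^1_B$ from this character to any $L$-module vanishes. Hence $\psi$ extends to a $B$-eigenvector $\Psi\in\fl\otimes H^0(X_0,E)$.

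Let $\fl_\theta$ be the $\theta$-weight space of $\fl$. The component of $\Psi$ along $\fl_\theta$ has the form $w\otimes f_E$. It vanishes on $D$, because $\psi$ takes values in $\fq^u$. So $w=0$. A highest weight vector of $\fl\otimes V_E$ is determined by its coefficient of $f_E$. Therefore $\Psi$ has no component in $\fl\otimes V_E$, and by (W2) it vanishes on $Y$. Subtracting its image from $\eta$ completes the proof.
\end{proof}

\subsection{Existence proof}

Introduce a variable $f_D$ for each $D\in\Delta_u$, and put $V_D=\C f_D$. In the ring $R_0[t_\tau,f_D^{\pm1}:\tau\in\Sigma_u,D\in\Delta_u]$, consider the elements
$$s_\sigma=t_\sigma\prod_{D\in\Delta_u}f_D^{\,c(D,\sigma)}\qquad(\sigma\in\Sigma).$$
Let $R$ be the subalgebra generated by the $s_\sigma$ and the $V_D$, $D\in\Delta$. By (E1) it contains $R_0$, and by (W2) it is spanned by the $s^\sigma V_F$ with $\sigma\in\N\Sigma$ and $F\in\N\Delta$. It is graded by $\Z\Delta$, with $s_\sigma$ of degree $\sum c(D,\sigma)D$. By (E4) every graded piece $R_F$ has finite dimension. Set
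$$X(\cS)=\mathrm{Proj}\bigoplus_{k\ge0}R_{kF},\qquad F=\sum_{D\in\Delta}D .$$
This is a projective $L\times\TT$-variety. The open set where $V_F$ does not vanish is $N$.

\begin{lemma}\label{derivations}
Let $\xi\in H^0(X_0,\cE\otimes M_\tau)$. If $D_\tau\in\Delta_u$, assume that $\xi$ is a multiple of $v_\tau$ along $X_{I_\tau}$. Then $t_\tau\xi$ is induced by a derivation of $R$ which preserves each $R_F$ and raises the degree in $t_\tau$ by one.
\end{lemma}

\begin{proof}
By \eqref{vanishing}, $\xi$ lifts to a section of $(\cA\oplus\cO^{\Sigma_u})\otimes M_\tau$. This is a derivation $\hat\xi$ of $R_0[t_{\tau'}:\tau'\in\Sigma_u]$, with $\hat\xi(t_\sigma)=g_\sigma t_\sigma$ and $g_\sigma\in R_0$. If $D_\tau\in\Delta_0$, let it kill the new variables. Then it preserves $R$; since $t_\tau\in R$, so does $t_\tau\hat\xi$.

Let $D=D_\tau\in\Delta_u$, and write $\xi=gv_\tau$ on $X_{I_\tau}$. As $M_\tau$ is nef, its sections extend from $X_{I_\tau}$ to $X_0$. So we may take $g\in R_0$, and we may choose the lift equal to $gv_\tau$ along $X_{I_\tau}$. Put $\hat\xi(f_D)=-gf_D$ and let $\hat\xi$ kill the other new variables. Then $\hat\xi(s_\sigma)=(g_\sigma-c(D,\sigma)g)s_\sigma$.

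These coefficients, and all of $\hat\xi(R_0)$, vanish on $X_{I_\tau}$. By (W2) they lie in the ideal generated by the $t_\gamma$ with $c(D,\gamma)<0$, hence in $f_DR$. Thus $\hat\xi(R)\subset f_DR$, while $t_\tau\in f_D^{-1}R$.
\end{proof}

Sums of such derivations generate a unipotent group acting on $X(\cS)$, since they raise the total degree in the $t_\tau$ on each finite-dimensional space $R_F$.

\begin{lemma}\label{complete}
Let $\mathfrak w$ be an $L$-stable space of vector fields $\sum_\tau t_\tau\xi_{u,\tau}$ on $N$ satisfying \eqref{normal}. Assume that for each colour $D$ the forms $\varphi_\tau$ with $D_\tau=D$ are linearly independent. Let $X'$ be a connected projective $L$-scheme containing $N$ as an open subset, on which $\mathfrak w$ generates a unipotent group $U'$. Then $X'=U'\cdot N$.
\end{lemma}

\begin{proof}
A non-empty complement would contain a point fixed by $B_u^-U'$. By Horrocks' theorem, it suffices to show that $y$ is the only such point in $N$. A fixed point lies over $y$. Let $(z_\tau)$ be its fibre coordinates, and suppose that $K=\{\tau:z_\tau\ne0\}$ is not empty. By \eqref{normal} and \eqref{vtau},
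$$\sum_D c(D,\tau')\sum_{\tau\in K,\ D_\tau=D}z_\tau\varphi_\tau=0\qquad(\tau'\in K).$$
For each $D$ which occurs, choose $\tau_D\in K$ with colour $D$. The matrix $c(D,\tau_{D'})$ has diagonal entries $1$, and its other entries are non-positive. Its negative entries form no cycle, since the sum of the $\tau_D$ along a cycle would violate (E4). So it is unitriangular for some ordering, and each inner sum is zero. This contradicts the independence of the $\varphi_\tau$.
\end{proof}

Take $\mathfrak w=\bigoplus t_\tau\mathfrak v_\tau$. By Proposition~\ref{roots} and the two lemmas, it generates a unipotent group $U'$, normalised by $L\times\TT$, with $X(\cS)=U'\cdot N$. This group preserves the closures of the boundary divisors of $N$. Hence $X(\cS)$ is smooth, and it is wonderful and log homogeneous under $(L\times\TT)\ltimes U'$.

The group $U'$ fixes $X_0$ pointwise and acts non-trivially on each $X_\tau$. So the core is $X_0$, with normal bundle $N$. Comparing \eqref{normal} with Proposition~\ref{roots} gives $Z_\sigma\cdot C_\tau=c(D_\tau,\sigma)$ for all $\sigma$. By (E1), the colour $D_\tau$ is determined by these numbers. Therefore the system of $X(\cS)$ is $\cS$.

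\subsection{Uniqueness proof}

Let $X$ be a wonderful $G$-variety and $\cS=\cS_X$. We shall degenerate $X$ to $X(\cS)$ and conclude by rigidity.

\begin{lemma}\label{hypotheses}
The sections $\xi_{u,\tau}$ coming from $X$ satisfy the hypotheses of Lemmas~\ref{derivations} and~\ref{complete}.
\end{lemma}

\begin{proof}
Let $\tau\ne\tau'$ have the same colour, and suppose $\varphi_\tau$ and $\varphi_{\tau'}$ have the same $T_G$-weight. On $X_{\{\tau,\tau'\}}$, the divisor $Z_\tau-Z_{\tau'}$ has degree zero on the Schubert lines and on $C_\tau\equiv C_{\tau'}$. It is thus numerically trivial. The variety is unirational, so a non-zero multiple of this divisor is the divisor of a function. That function is a $G$-eigenvector, and its weight, read at $y$, is zero. This is impossible, as there is an open orbit. So the $\varphi_\tau$ with a given colour have distinct weights and are independent.

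Let $D_\tau\in\Delta_u$ and $I=I_\tau$. In $X_{I\cup\{\tau\}}$ the curve $C_\tau$ has trivial normal bundle. Its nearby deformations meet $X_I$ transversally in one point, and this defines an \'etale map from their parameter space to $X_I$. The connected group $U$ fixes $X_I$, so it preserves each of these curves. The computation which gave \eqref{normal} applies to each of them. It shows that $\xi_{u,\tau}$ is a multiple of $v_\tau$ on a dense subset of $X_I$, hence on $X_I$.
\end{proof}

Let $\cI$ be the ideal of $X_0$. Let $\cX^\circ\to\mathbb A^1=\mathrm{Spec}\,\C[q]$ be the deformation of $X$ to the normal bundle of $X_0$. It is smooth, with a relative normal crossing divisor. Its fibre is $N$ for $q=0$ and $X$ otherwise.

Choose a very ample $G$-linearised line bundle $F$ such that $F\otimes\cI$ is globally generated. With $\cI^k=\cO$ for $k\le0$, the finite free $\C[q]$-module
$$\Gamma=\bigoplus_{k\in\Z}q^{-k}H^0(X,F\otimes\cI^k)$$
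embeds $\cX^\circ$ in a projective space over $\mathbb A^1$. Let $\cX$ be its closure and $X'$ the special fibre. Then $X'$ is connected and contains $N$ as an open subset.

For $u\in\fu$, the operator $q^{-1}u$ preserves $\Gamma$ and is nilpotent. It defines an action of $\mathbb G_a$ on $\cX$ over $\mathbb A^1$, whose vector field on $N$ is $\sum t_\tau\xi_{u,\tau}$. On $X'$ these actions generate a unipotent group, because they raise the degree in $\Gamma/q\Gamma$. By Lemmas~\ref{hypotheses} and~\ref{complete}, the translates of $\cX^\circ$ cover $\cX$. So $\cX$ is smooth and projective over $\mathbb A^1$, with a relative normal crossing boundary.

By Lemma~\ref{derivations}, the same vector fields generate a unipotent group acting on $X(\cS)$. By Lemma~\ref{complete}, $X(\cS)$ is also covered by the translates of $N$. The identity of $N$ thus extends to an isomorphism $X'\cong X(\cS)$.

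Proposition~\ref{rigid} now gives $H^1(X',\Theta_{X'})=0$. So over a neighbourhood of $0$, the field $\partial/\partial q$ lifts to a vector field on $\cX$ tangent to the boundary. We may take the lift $L$-invariant. Its flow gives $L$-isomorphisms, respecting the boundary, between $X'$ and the nearby fibres. They are algebraic, as the fibres are projective. Hence $(X,\partial X)\cong(X(\cS),\partial X(\cS))$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Corollary~\ref{groups}}

The first condition says that $\fg$ generates $\Theta_{X(\cS)}$ at $y$. The second is necessary because the set $\Sigma_u$ depends only on the pair.

Assume both. On the open set where $\fg$ generates $\Theta_{X(\cS)}$, the orbits are the traces of the open strata. By Horrocks' theorem, this set is everything provided $y$ is an isolated fixed point of $B_u^-U$. If it is not, there is a $B_G^-$-stable curve of fixed points through $y$. Its $G$-sweep meets that open set in two orbits at most, so the curve lies in a stratum of rank one. But there $y$ is the only fixed point, by (W1) and by the simplicity of $H^0(\cV)$ in Proposition~\ref{rankone}. \qed

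\appendix

\section{Logarithmic cotangent bundles}

We use the theorem of Koll\'ar, Ambro and Fujino in the following form (Theorem~3.2 in \cite{Am}, Theorem~6.3 in \cite{Fu}). Let $\Lambda$ be a $\mathbb Q$-divisor on a smooth variety $\cT$, with simple normal crossing support and coefficients in $[0,1]$. The \textit{centres} of the pair are $\cT$ and the components of the intersections of divisors with coefficient $1$.

\begin{theorem}\label{AF}
Let $\phi\colon\cT\to P$ be a projective morphism and $M$ a Cartier divisor with $M-K_\cT-\Lambda\sim_{\mathbb Q}\phi^*H$.
\entry{(i)} Every associated point of $R^i\phi_*\cO(M)$ is the generic point of the image of a centre.
\entry{(ii)} If $P$ is projective over an affine variety and $H$ is ample, then $H^j(P,R^i\phi_*\cO(M))=0$ for $j>0$.
\end{theorem}

Let $X$ be wonderful, and let $\cA$ be a globally generated extension of $\Theta_X$ by a trivial bundle. Let $\cT$ be the total space of $\cA^*$, and $\cT_I$ the part lying over $X_I$; we write $\cT_Y$ for $\cT_\emptyset$. The map $\cT\to H^0(\cA)^*$ is projective. Since $\det\cA=-K_X-\partial X$, the preimage $\partial\cT$ of the boundary satisfies $K_\cT+\partial\cT\sim0$. The direct image of $\cO_\cT$ on $X$ is the symmetric algebra of $\cA$.

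\subsection{Lifting of sections}

\begin{proposition}\label{lifting}
Let $E$ be a globally generated line bundle on $X$, and $f$ a section which is not identically zero on $Y$. If a section of $\cA\otimes E$ on $X_I$ extends over the open set $f\ne0$, then it extends to $X$.
\end{proposition}

\begin{proof}
Assume $X_I\ne X$. Blow up $\cT_I$, obtaining $\cT'$ with exceptional divisor $Z$. Let $\Lambda$ be the sum of the other boundary divisors of $\cT'$, so that $E-Z\sim K_{\cT'}+\Lambda+E$. The obstruction to extending lies in $H^1(X,\cA\otimes E\otimes\cI_{X_I})$, which is a direct summand of $H^1(\cT',E-Z)$.

Let $\phi\colon\cT'\to\PP(H^0(E)^*)\times H^0(\cA)^*$ be the natural map. By Theorem~\ref{AF}(ii), the obstruction is a global section of $R^1\phi_*\cO(E-Z)$. By assumption it vanishes where $f\ne0$. Every centre maps onto a stratum of $X$, so its image under $\phi$ meets this open set. By Theorem~\ref{AF}(i) the obstruction is zero.
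\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
For $X=X(\cS)$ we have $H^1(X,\Theta_X)=0$.
\end{proposition}

\begin{proof}
Let $G=(L\times\TT)\ltimes U'$ be the group of the existence proof. Let $\cA$ be the logarithmic Atiyah bundle of an ample $G$-linearised line bundle $F$; it is generated by $\fg\oplus\C$. As $X$ is rational, it suffices to show that $H^1(\cT,\cO)=0$.

Let $\phi\colon\cT\to P$ be the Stein factorisation of the moment map $\mu\colon\cT\to(\fg\oplus\C)^*$. Then $P$ is affine. By Theorem~\ref{AF}(i), the support of $R^1\phi_*\cO$ is either empty or contains $\phi(\cT_Y)$. So it is enough to find one point of $\phi(\cT_Y)$ where this sheaf vanishes.

Let $\cT_0$ be the part of $\cT$ over the core. On it $\mu$ is the moment map of the reductive group $\tilde L=L\times\TT\times\C^*$. Let $\mathfrak a^*$ be the span of the normal weights at $y$ and the weight of $F_y$. Since $F$ is ample, the centraliser of a general $\zeta\in\mathfrak a^*$ is a Levi subgroup of the stabiliser of $y$. Hence $\mu$ is generically finite on $\cT_Y$, with image the closure of $\tilde L\cdot\mathfrak a^*$. By Knop's description of the image of the moment map (Section~5 in \cite{Kn90}), $\cT_0$ has the same image.

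Take $\zeta\in\mathfrak a^*$ general, and let $\Phi$ be the component through $(y,\zeta)$ of the fibre of $\mu|_{\cT_0}$. It is smooth, complete and transversal to all strata. The maximal torus of $\tilde L$ acts on it, and the tangent weights at $(y,\zeta)$ are the elements of $\Sigma_0$. These are independent, so $\Phi$ is a toric variety. By adjunction the trace of the boundary of $\cT_0$ is anticanonical, so it is the toric boundary. In particular, all torus fixed points of $\Phi$ lie in $\cT_Y$.

The function on $\cT$ defined by an element of $t_\tau\mathfrak v_\tau$ is the product of the equation of $Z_\tau$ and a section of $\cO(-Z_\tau)$. The common zero set of these sections in $\cT_0$ is $\tilde L$-stable, and it does not contain $\cT_Y$. Since $\zeta$ is general, it misses $\Phi\cap\cT_Y$. It therefore contains no fixed point of $\Phi$, and misses $\Phi$.

This has two consequences. First, these functions generate the ideal of $\cT_0$ near $\Phi$, so that $\Phi$ is a whole fibre of $\phi$. Secondly, each $\cO(-Z_\tau)|_\Phi$ is globally generated. The conormal bundle of $\Phi$ in $\cT$ is an extension of a trivial bundle by the sum of these line bundles. Its symmetric powers are thus filtered by globally generated line bundles, which have no higher cohomology on a complete toric variety. By the theorem on formal functions, $R^1\phi_*\cO$ vanishes at $\phi(\Phi)$.
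\end{proof}

\end{document}
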